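# A short proof of the uniformization of Sierpiński carpets by square carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ntalampekos proved that a planar Sierpiński carpet of area zero, whose peripheral disks are uniformly fat and uniform quasiballs, is carried onto a square carpet by a homeomorphism that respects carpet modulus. We give a short, self-contained proof. The map is a limit of conformal maps of finitely connected domains. One area inequality shows that the limit exists and is injective, and one argument with Hausdorff content gives both modulus inequalities. The quasiball hypothesis is not needed.

## 1. Introduction

A uniformization theorem replaces a space by a model, using a map that retains part of the geometry. The quadrilateral is the classical example. One minimizes the Dirichlet integral among functions equal to $0$ and $1$ on two opposite sides. The minimizer and its harmonic conjugate then map the quadrilateral conformally onto a rectangle.

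For Sierpiński carpets, Bonk [Bon11] obtained round models when the peripheral circles are uniformly relatively separated uniform quasicircles. Ntalampekos [Nta20] obtained square models for carpets of area zero, with no separation hypothesis. His proof carries out the minimization on the carpet itself. This requires Sobolev spaces and harmonic functions on carpets, a detailed study of level sets, and a construction of the conjugate modeled on [Raj17]. We reach the same theorem using only ordinary harmonic functions.

### 1.1. Results

Let $\Omega\subset\mathbb C$ be a Jordan region. Let $Q_1,Q_2,\dots$ be Jordan regions with disjoint closures contained in $\Omega$ and with $\operatorname{diam}Q_i\to0$. The set $S=\overline\Omega\setminus\bigcup_{i\ge1}Q_i$ is a *Sierpiński carpet* if it has empty interior. Its *peripheral disks* are the $Q_i$, together with $Q_0=\mathbb C\setminus\overline\Omega$. It is a *square carpet* if $\Omega$ is a rectangle and $Q_1,Q_2,\dots$ are squares. All rectangles and squares in this paper have sides parallel to the axes.

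We write $|A|$ for Lebesgue measure. A bounded domain $Q$ is *$\kappa$-fat*, where $\kappa>0$, if
$$|Q\cap B(x,r)|\ge\kappa r^2\qquad\text{for } x\in Q,\ 0<r<\operatorname{diam}Q .$$

A *path* $\gamma$ is a continuous map from a bounded interval into $\mathbb C$ that has a continuous extension $\overline\gamma$ to the closed interval. We also write $\gamma$ for its image. The path is *open* if its interval is open, and it *joins* two sets if $\overline\gamma$ meets both. "Almost every path" means every path outside a family of conformal modulus zero.

For a path family $\Gamma$, the two carpet moduli are infima of $\sum_{i\ge0}\lambda_i^2$ over weights $\lambda_i\ge0$, subject to the following conditions.

- For the *carpet modulus* $\operatorname{mod}\Gamma$, we require $\sum_{i:\,Q_i\cap\gamma\ne\emptyset}\lambda_i\ge1$ for every $\gamma\in\Gamma$ with $\mathcal H^1(\gamma\cap S)=0$.
- For the *weak carpet modulus* $\overline{\operatorname{mod}}\,\Gamma$, we require $\sum_{i:\,\overline Q_i\cap\gamma\ne\emptyset}\lambda_i\ge1$ for almost every $\gamma\in\Gamma$.

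Divide $\partial\Omega$ into four closed arcs $\Theta_1,\dots,\Theta_4$, in counterclockwise order.

**Theorem 1.1.** *Let $S$ be a Sierpiński carpet with $|S|=0$, and suppose that all $Q_i$, $i\ge1$, are $\kappa$-fat. Then there are $D>0$ and a homeomorphism $f\colon\mathbb C\to\mathbb C$ with the following properties.*

1. *$f(\overline\Omega)=[0,1]\times[0,D]$, and $\Theta_1,\dots,\Theta_4$ are mapped onto the left, bottom, right and top sides.*
2. *$\mathcal R=f(S)$ is a square carpet, with peripheral disks $S_i=f(Q_i)$.*
3. *If $E,F\subset S$ are disjoint non-trivial continua and $\Gamma$ is the family of paths in $\mathbb C$ joining them, then*
$$\overline{\operatorname{mod}}\,\Gamma\le\operatorname{mod}f(\Gamma)\qquad\text{and}\qquad\overline{\operatorname{mod}}\,f(\Gamma)\le\operatorname{mod}\Gamma .$$

The moduli of $f(\Gamma)$ are taken with respect to $\mathcal R$. This is the main theorem of [Nta20] (Theorems 1 and 3.1 of the arXiv version), without the hypothesis that the $Q_i$ are uniform quasiballs.

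### 1.2. Earlier work

Approximation by finitely connected domains is an established strategy; see Schramm [Sch95] and Bonk [Bon11]. The two works closest to ours both use it.

Ntalampekos [Nta23] obtains homeomorphic limits for packings by fat sets, allowing squares as targets, and proves an upper gradient inequality for them. He asks whether his limit map satisfies the modulus inequalities of [Nta20]. Aru, Bordereau, Rohde and Werness [ABRW26] prove subsequential convergence to a homeomorphism onto a round carpet under hypotheses weaker than fatness. To our knowledge, the only earlier proof of the full theorem, including part 3, is that of [Nta20].

Two things make the present proof short. First, the area inequality of Lemma 4.1 replaces all estimates for transboundary modulus. Applied to square contours, it gives injectivity directly. Second, we estimate the Hausdorff content of the image of a path using the approximating maps, which treats $f$ and $f^{-1}$ at once. We also prove the finitely connected case, so only textbook results are quoted. Further borrowed ideas are credited where they occur.

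### 1.3. Organization of the paper

Section 2 contains three general lemmas, and Section 3 treats finitely many disks. We construct $f$ in Section 4 and show that it is a homeomorphism in Section 5. The modulus inequalities are proved in Section 6.

## 2. Notation and preliminaries

We write $\operatorname{osc}_A\phi=\sup_A\phi-\inf_A\phi$. The Hausdorff content $\mathcal H^1_\infty(A)$ is the infimum of $\sum\operatorname{diam}U_k$ over countable covers of $A$ by open sets $U_k$. It has the same null sets as $\mathcal H^1$. Constants denoted by $C$ depend at most on $S$, $\kappa$ and the arcs $\Theta_k$.

A $\kappa$-fat domain satisfies $\kappa(\operatorname{diam}Q)^2\le|Q|$. After decreasing $\kappa$, we may assume that every square is $\kappa$-fat. Put $G_n=\Omega\setminus\bigcup_{i=1}^n\overline Q_i$. The hypotheses of the theorem give
$$\sum_{i\ge1}(\operatorname{diam}Q_i)^2<\infty\qquad\text{and}\qquad|G_n|\to0.\tag{2.1}$$

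By the Schoenflies theorem, the closure of a domain bounded by finitely many disjoint Jordan curves is a surface with boundary. By Carathéodory's theorem, a conformal map between two such domains extends to a homeomorphism of their closures [Con95, Chapter 15].

The first lemma is standard. Part (b) is Bojarski's inequality [Boj88].

**Lemma 2.1.** *Let $P_i$ be disjoint $\kappa$-fat domains with diameters $d_i$.*

(a) *If $\phi\colon\mathbb C\to[0,\infty)$ is $L$-Lipschitz, then $\sum_i(\operatorname{osc}_{P_i}\phi)^2\le CL^2|\{\phi>0\}|$.*

(b) *If $B_i$ is a ball of radius $2d_i$ centered in $P_i$ and $a_i\ge0$, then $\|\sum_ia_id_i^{-1}\chi_{B_i}\|_2^2\le C\sum_ia_i^2$.*

*Proof.* (a) Suppose that $r=\operatorname{osc}_{P_i}\phi/(2L)$ is positive, and note that $r<d_i$. Choose $p\in P_i$ such that $\phi(p)$ is the midpoint of the interval $\phi(P_i)$. Then $\phi>0$ on $B(p,r)$, so $\kappa r^2\le|P_i\cap\{\phi>0\}|$. Now sum over $i$.

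(b) Let $0\le w\in L^2(\mathbb C)$, and let $Mw$ be its uncentered maximal function. Then
$$\int_{B_i}w\le|B_i|\inf_{P_i}Mw\le Cd_i\|Mw\|_{L^2(P_i)}.$$
The Cauchy–Schwarz and maximal inequalities give $\int w\sum_i a_id_i^{-1}\chi_{B_i}\le C(\sum_i a_i^2)^{1/2}\|w\|_2$. The claim follows by duality. ∎

The second lemma is a form of Fuglede's lemma [Fug57]. Recall that if $H\in L^2(\mathbb C)$ is a non-negative Borel function, then almost every path is rectifiable and satisfies $\int_\gamma H\,ds<\infty$.

**Lemma 2.2.** *Let $h_n,h$ be non-negative Borel functions with $h_n\to h$ weakly in $L^2(\mathbb C)$. Then $\liminf_n\int_\gamma h_n\,ds\le\int_\gamma h\,ds$ for almost every path $\gamma$.*

*Proof.* By Mazur's lemma there is a convex combination $\tilde h_k$ of the functions $h_n$, $n\ge k$, with $\|\tilde h_k-h\|_2\le2^{-k}$. Taking $H=\sum_k|\tilde h_k-h|$, we see that $\int_\gamma\tilde h_k\,ds\to\int_\gamma h\,ds$ for almost every $\gamma$. It remains to note that $\inf_{n\ge k}\int_\gamma h_n\,ds\le\int_\gamma\tilde h_k\,ds$. ∎

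The third lemma is an elementary relative of Gołąb's semicontinuity theorem.

**Lemma 2.3.** *If $K$ is a union of $N$ continua and $A$ lies in the $\eta$-neighborhood of $K$, then $\mathcal H^1_\infty(A)\le\mathcal H^1_\infty(K)+2N\eta$.*

*Proof.* Take an open cover of $K$ and pass to a finite subcover. Replacing two intersecting members by their union does not increase the sum of the diameters, so we may assume that the members are disjoint. Each continuum then lies in one member, so at most $N$ members are needed. Their $\eta$-neighborhoods cover $A$. ∎

## 3. The function $u$ and the conjugate function $v$

**Proposition 3.1.** *For each $n$ there are a rectangle $R_n=(0,1)\times(0,D_n)$, open squares $S_1^n,\dots,S_n^n$ with disjoint closures contained in $R_n$, and a homeomorphism*
$$f_n\colon\overline G_n\to\overline R_n\setminus\bigcup_{i=1}^nS_i^n$$
*that is conformal in $G_n$. It maps $\partial Q_i$ onto $\partial S_i^n$, and $\Theta_1,\dots,\Theta_4$ onto the left, bottom, right and top sides of $R_n$.*

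Uniformization by finitely connected square domains is known from the work of Brandt, Harrington and Schramm; see [Sch95, Sch96], and [Raj24, Section 5] for quadrilaterals. A variational proof with real-valued functions was suggested by Bonk [Bon16, Section 3]. The functional below is Schramm's transboundary energy, and the final count of areas follows the idea of [Sch93].

*Proof.* We drop the index $n$ from the notation. Apply the Riemann mapping theorem to the exteriors of $Q_1,\dots,Q_n$ in turn, fixing $\infty$. Then map the resulting outer quadrilateral conformally onto a rectangle. These maps extend homeomorphically to the boundary. We may therefore assume that the curves $\partial Q_i$, $1\le i\le n$, are analytic, and that $\Omega$ is a rectangle with left side $\Theta_1$.

**Step 1: The function $u$.** For real $w\in W^{1,2}(G)$, let $\operatorname{osc}_iw$ be the essential oscillation of the trace of $w$ on $\partial Q_i$. We minimize
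$$\mathcal E(w)=\int_G|\nabla w|^2+\sum_{i=1}^n(\operatorname{osc}_iw)^2$$
among functions with trace $0$ on $\Theta_1$ and $1$ on $\Theta_3$. A minimizing sequence is bounded in $W^{1,2}(G)$ by the Poincaré inequality. A subsequence converges weakly, with traces converging almost everywhere, and $\mathcal E$ is lower semicontinuous under this convergence. Hence a minimizer $u$ exists. Put $D=\mathcal E(u)>0$ and $\rho_i=\operatorname{osc}_iu$.

Let $w\in C^\infty(\overline G)$ equal $0$ on $\Theta_1$ and a constant $c$ on $\Theta_3$. For small real $t$, the function $(u+tw)/(1+tc)$ is a competitor, so
$$(1+tc)^2D\le\int_G|\nabla u+t\nabla w|^2+\sum_i(\rho_i+|t|\operatorname{osc}_iw)^2 .$$
Comparing first-order terms for both signs of $t$ gives
$$\Big|\int_G\nabla u\cdot\nabla w-cD\Big|\le\sum_i\rho_i\operatorname{osc}_iw.\tag{3.1}$$

**Step 2: The function $v$.** Taking $w$ with compact support in (3.1) shows that $u$ is harmonic. Taking $w=1$ near $\partial Q_i$ and $w=0$ near the rest of $\partial G$ shows that $u$ has zero flux around $Q_i$. Thus $u$ has a single-valued conjugate $v\in W^{1,2}(G)$. By Green's formula,
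$$\int_G\nabla u\cdot\nabla w=\int_Gdw\wedge dv=-\int_{\partial G}v\,dw .$$

Let $\alpha,\beta$ be smooth probability densities on $\partial Q_i$. Choose $w$ with $dw=(\alpha-\beta)\,ds$ on $\partial Q_i$ and $w=0$ on the rest of $\partial G$. Then $\operatorname{osc}_iw\le1$, so (3.1) gives $|\int v\alpha\,ds-\int v\beta\,ds|\le\rho_i$. Hence $\operatorname{osc}_iv\le\rho_i$.

Next let $\alpha,\beta$ be smooth probability densities supported in the interiors of $\Theta_2,\Theta_4$, respectively. Choose $w$ with $dw=(\alpha-\beta)\,ds$ on $\partial\Omega$, and with $w=0$ on $\Theta_1$ and on all inner curves. Then $c=1$, and (3.1) gives $\int v\beta\,ds-\int v\alpha\,ds=D$. So, after adding a constant, $v=0$ on $\Theta_2$ and $v=D$ on $\Theta_4$.

**Step 3: Boundary behavior of $f=u+iv$.** If the trace of a harmonic $W^{1,2}$ function lies in $[a,b]$ on an open analytic boundary arc, then so do all its limit values on that arc. This follows from the local Poisson representation. Hence the limit values of $f$ on $\partial Q_i$ lie in a closed square $\overline S_i$ of side $\rho_i$. We have $\rho_i>0$, since otherwise $f$ would be constant by Schwarz reflection.

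On each open side of $\Omega$, one of $u,v$ is constant, so $f$ reflects across that side. At a corner the two reflections commute and extend $f$ to a punctured disk. The puncture is removable because $f'\in L^2$.

Thus $f$ is holomorphic near $\partial\Omega$. It maps each side into the line containing the corresponding side of $R=(0,1)\times(0,D)$. On $\partial\Omega$, the linear homotopy from $f$ to the affine map of $\Omega$ onto $R$ stays in these four lines. So $f|_{\partial\Omega}$ winds once around every point of $R$.

**Step 4: Counting area.** Let $G'=R\setminus\bigcup_i\overline S_i$ and $y\in G'$. A closed curve in $G$ sufficiently near $\partial Q_i$ is mapped into a convex set that omits $y$. By the argument principle, $f$ takes the value $y$ exactly once in $G$. Therefore
$$|G'|=\int_{f^{-1}(G')}|f'|^2\le\int_G|f'|^2=D-\sum_i\rho_i^2\le|G'| .$$
It follows that $f^{-1}(G')$ has full measure in $G$. Hence $f(G)$ misses the open sets $S_i$ and $\mathbb C\setminus\overline R$. Being open, it also misses their closures. So $f$ maps $G$ conformally onto $G'$.

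In particular, $G'$ has $n+1$ complementary components in the sphere. The $n+1$ continua $\widehat{\mathbb C}\setminus R,\overline S_1,\dots,\overline S_n$ must therefore be disjoint. Carathéodory's theorem completes the proof. ∎

## 4. Definition of $f$

We first extend $f_n$ to the plane. Put $S_0^n=\mathbb C\setminus\overline R_n$, and let $c_i^n$ be the center of the rectangle $\partial S_i^n$. Fix homeomorphisms $\tau_i\colon\{|\zeta|\le1\}\to\overline Q_i$ for $i\ge1$, and $\tau_0\colon\{|\zeta|\ge1\}\to\overline Q_0$. On $\overline Q_i$, $0\le i\le n$, define
$$f_n(\tau_i(t\zeta))=c_i^n+t\big(f_n(\tau_i(\zeta))-c_i^n\big),\qquad|\zeta|=1.\tag{4.1}$$
Here $0\le t\le1$ if $i\ge1$, and $t\ge1$ if $i=0$. Then $f_n$ is a homeomorphism of $\mathbb C$ with $f_n(Q_i)=S_i^n$ for $0\le i\le n$.

Let $J$ be a finite set of indices containing $0$, and put $W_J=\mathbb C\setminus\bigcup_{j\in J}\overline Q_j$. For $n\ge\max J$ and Lipschitz functions $\phi,\psi\colon\mathbb C\to\mathbb R$, define
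$$A_n(\phi,\psi)=\big|\{(\phi(x),\psi(f_n(x))):x\in W_J\}\big|,$$
$$e(\phi)=\int_\Omega|\nabla\phi|^2+\sum_{i\notin J}(\operatorname{osc}_{Q_i}\phi)^2 .$$
Both quantities depend on $J$, which will be specified each time. By (2.1), $e(\phi)$ is finite.

**Lemma 4.1** (Area inequality)**.** *We have*
$$A_n(\phi,\psi)\le\|\nabla\phi\|_{L^2(G_n)}\|\nabla\psi\|_{L^2(f_n(G_n))}+\sum_{i\le n,\ i\notin J}\operatorname{osc}_{Q_i}\phi\cdot\operatorname{osc}_{S_i^n}\psi.\tag{4.2}$$
*In particular, if $\psi=\operatorname{Re}$ or $\psi=\operatorname{Im}$, then*
$$A_n(\phi,\psi)^2\le D_n\,e(\phi).\tag{4.3}$$

*Proof.* The set $W_J$ is the union of $G_n$ and the disks $\overline Q_i$ with $i\le n$, $i\notin J$. On $G_n$ the map $(\phi,\psi\circ f_n)$ is locally Lipschitz, and its Jacobian is at most $|\nabla\phi||\nabla(\psi\circ f_n)|$ in absolute value. The area formula, the Cauchy–Schwarz inequality and the conformal invariance of the Dirichlet integral give the first term of (4.2). The image of $\overline Q_i$ lies in a rectangle with sides $\operatorname{osc}_{Q_i}\phi$ and $\operatorname{osc}_{S_i^n}\psi$, which gives the sum.

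For (4.3), apply Cauchy–Schwarz again and use $|f_n(G_n)|+\sum_{i=1}^n|S_i^n|=D_n$. ∎

**Lemma 4.2.** *We have $C^{-1}\le D_n\le C$.*

*Proof.* Take $J=\{0\}$. Fix a Lipschitz function $\phi$ equal to $0$ on $\Theta_1$ and $1$ on $\Theta_3$. It takes every value in $(0,1)$ on the $f_n$-preimage of each horizontal segment crossing $R_n$. Thus $A_n(\phi,\operatorname{Im})\ge D_n$, and (4.3) gives $D_n\le e(\phi)$.

Likewise, fix a Lipschitz function $\phi^*$ equal to $0$ on $\Theta_2$ and $1$ on $\Theta_4$. Vertical segments give $A_n(\phi^*,\operatorname{Re})\ge1$, so $1\le D_ne(\phi^*)$. ∎

**Lemma 4.3.** *The sequence $(f_n)$ is equicontinuous at every point of $\mathbb C$.*

The test function in the proof is the discrete logarithm used in [Nta20].

*Proof.* Fix $x\in S$. Let $j$ be the index with $x\in\partial Q_j$ if there is one, and let $j=0$ otherwise. Take $J=\{0,j\}$, and fix $N\in\mathbb N$.

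Choose $r_1>0$ so that $B(x,2r_1)$ meets only those arcs $\Theta_k$ that contain $x$. Then choose $r_2,\dots,r_N$ successively, with $0<r_{k+1}<r_k/4$, so that no $Q_i$ with $i\notin J$ meets both $B(x,2r_{k+1})$ and $\mathbb C\setminus B(x,r_k)$. This is possible because $\operatorname{diam}Q_i\to0$ and $x\notin\overline Q_i$ for $i\notin J$. Set
$$\phi_k(y)=\min\{1,(2-|y-x|/r_k)^+\},\qquad\phi=\frac1N\sum_{k=1}^N\phi_k .$$
By Lemma 2.1(a), $e(\phi_k)\le C$. The gradients of the $\phi_k$ have disjoint supports, and at most one $\phi_k$ is non-constant on any $Q_i$ with $i\notin J$. Hence $e(\phi)\le C/N$.

Let $U\subset B(x,r_N)$ be a connected relative neighborhood of $x$ in $\overline W_J$. Let $n\ge j$, $p\in U$ and $s=\operatorname{Re}f_n(p)$. Suppose that $s$ is not the abscissa of a vertical side of $\partial S_0^n$ or $\partial S_j^n$. Consider the two open vertical segments from $f_n(p)$ to the top and bottom of $R_n$.

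We claim that one of them lies in $f_n(W_J)$ and ends on a side whose preimage misses $B(x,2r_1)$. If $j\ge1$, both have the second property, and at least one misses $\overline{S_j^n}$. If $j=0$, both have the first property, and $x$ does not belong to both $\Theta_2$ and $\Theta_4$.

On the preimage of this segment, $\phi$ takes every value in $(0,1)$. This holds for all but finitely many $s$ in the interval $\operatorname{Re}f_n(U)$. By (4.3) and Lemma 4.2,
$$\operatorname{osc}_U\operatorname{Re}f_n\le A_n(\phi,\operatorname{Re})\le CN^{-1/2}.$$
Horizontal segments give the same bound for $\operatorname{Im}f_n$. Thus the restrictions of the $f_n$ to $\overline W_J$ are equicontinuous at $x$.

In particular, the restrictions to each fixed $\partial Q_i$ are equicontinuous. By (4.1), so are the restrictions to $\overline Q_i$, at each point. Since $\overline W_J\cup\overline Q_j$ is a neighborhood of $x$ in $\mathbb C$, the lemma follows. ∎

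The maps $f_n$ are locally uniformly bounded, by Lemma 4.2 and (4.1). Using the Arzelà–Ascoli theorem, we restrict $n$ from now on to a subsequence along which
$$D_n\to D>0\qquad\text{and}\qquad f_n\to f\ \text{ locally uniformly in }\mathbb C .$$
Put $R=(0,1)\times(0,D)$, so that $f(\overline\Omega)=\overline R$ and $f(\partial\Omega)=\partial R$. For $i\ge1$, the closed squares $\overline{S_i^n}$ converge to $Z_i=f(\overline Q_i)$. Each $Z_i$ is a closed square or a point, and the $Z_i$ have disjoint interiors.

## 5. Injectivity of $f$

**Lemma 5.1.** *The map $f$ is injective on $S$.*

If two points had the same image $z$, the preimage of every small square contour around $z$ would contain a connected piece of definite size. The area inequality rules this out.

*Proof.* Suppose that $x,y\in S$ are distinct and $f(x)=f(y)=z$. Let $J$ consist of $0$ and those $i\ge1$ for which $Z_i$ is a non-degenerate square containing $z$. There are at most four such $i$.

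The set $\overline W_J$ is a connected surface with boundary. It contains $x$ and $y$, and $f$ is not constant on it. Hence there are disjoint closed arcs $\alpha_x$ from $x$ to a point $x'$, and $\alpha_y$ from $y$ to a point $y'$, such that $f(x')\ne z$, $f(y')\ne z$, and both arcs lie in $W_J$ except possibly for $x$ and $y$. Let $\delta>0$ be the minimum of $\operatorname{dist}(\alpha_x,\alpha_y)$ and the numbers $\operatorname{dist}(Q_j,Q_k)$ for distinct $j,k\in J$.

Write $\|w\|=\max\{|\operatorname{Re}w|,|\operatorname{Im}w|\}$. Let $r>0$ be so small that $4r$ is less than $\|f(x')-z\|$, $\|f(y')-z\|$, and the side lengths of $R$ and of the $Z_j$ with $j\in J\setminus\{0\}$. Set
$$\psi(w)=\min\{1,(2-\|w-z\|/r)^+\}.$$

**Step 1: A lower bound.** We claim that for all large $n$,
$$A_n(\operatorname{Re},\psi)+A_n(\operatorname{Im},\psi)\ge\delta.\tag{5.1}$$
For large $n$, the function $\psi\circ f_n$ equals $1$ at $x,y$ and $0$ at $x',y'$, and the sides of $\partial S_j^n$, $j\in J$, are longer than $4r$. Fix $c\in(0,1)$. The level set $T=\{\psi=c\}$ is the boundary of a square of side less than $4r$. We show that $\Sigma=f_n^{-1}(T)\cap W_J$ contains a connected set of diameter at least $\delta$.

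*Case 1: $f_n^{-1}(T)$ meets two of the disks $\overline Q_j$, $j\in J$.* Then it has an open subarc in $W_J$ whose endpoints lie on two different such disks. This subarc has diameter at least $\delta$.

*Case 2: $f_n^{-1}(T)$ meets at most one of them.* A rectangle with sides longer than $4r$ meets $T$ in the same set as some quadrant does. So it meets $T$ in a connected set, possibly empty, whose complement in $T$ is also connected. Hence $T\setminus\overline{S_j^n}$ is connected for each $j\in J$, and so $\Sigma$ is connected. By the intermediate value theorem, $\Sigma$ meets both $\alpha_x$ and $\alpha_y$. Thus $\operatorname{diam}\Sigma\ge\delta$.

In either case, the lengths of the two coordinate projections of $\Sigma$ add up to at least $\delta$. Integrating over $c$ proves (5.1).

**Step 2: An upper bound.** The function $\psi$ is $r^{-1}$-Lipschitz and $|\{\psi>0\}|=16r^2$. Hence $\|\nabla\psi\|_2\le4$, and Lemma 2.1(a) gives $\sum_{i=1}^n(\operatorname{osc}_{S_i^n}\psi)^2\le C$. Fix $m$. By (5.1) and (4.2), for large $n$,
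$$\frac\delta2\le4|G_n|^{1/2}+\sum_{i\le m,\ i\notin J}\operatorname{diam}Q_i\cdot\operatorname{osc}_{S_i^n}\psi+C\Big(\sum_{i>m}(\operatorname{diam}Q_i)^2\Big)^{1/2}.$$
Let $n\to\infty$. The first term tends to $0$, and $\operatorname{osc}_{S_i^n}\psi\to\operatorname{osc}_{Z_i}\psi$. For $i\notin J$, the set $Z_i$ is a point or omits $z$. So the limit of the finite sum is $0$ once $r$ is small enough. We conclude that $\delta^2\le C\sum_{i>m}(\operatorname{diam}Q_i)^2$ for every $m$, contradicting (2.1). ∎

**Corollary 5.2.** *The map $f$ is a homeomorphism of $\mathbb C$ satisfying parts 1 and 2 of Theorem 1.1. Moreover, $f_n^{-1}\to f^{-1}$ uniformly on compact subsets of $R$.*

*Proof.* By Lemma 5.1, no $Z_i$ is a point. Let $S_i$ be the interior of $Z_i$ for $i\ge1$, and let $S_0=\mathbb C\setminus\overline R$. Then $f$ maps $\partial Q_i$ homeomorphically onto $\partial S_i$. Formula (4.1) passes to the limit, so $f$ maps $Q_i$ bijectively onto $S_i$. Since $f_n(\mathbb C\setminus Q_i)$ misses $S_i^n$, the set $f(\mathbb C\setminus Q_i)$ misses $S_i$. Together with Lemma 5.1, this shows that $f$ is injective on $\mathbb C$.

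The image of $f$ is $\overline R\cup S_0=\mathbb C$, so $f$ is a homeomorphism by invariance of domain. Parts 1 and 2 follow. Finally, $|f(f_n^{-1}(w))-w|\le\sup_{\overline\Omega}|f-f_n|$ for $w\in R_n$, and $f^{-1}$ is uniformly continuous on $\overline R$. This gives the last assertion. ∎

## 6. Regularity of $f$ and $f^{-1}$

We treat both directions together. The symbols $(g,g_n,X,P_i,P_i^n)$ stand for either
$$(f,\ f_n,\ S,\ Q_i,\ Q_i)\qquad\text{or}\qquad(f^{-1},\ f_n^{-1},\ \mathcal R,\ S_i,\ S_i^n).$$

**Proposition 6.1.** *For almost every path $\gamma$ and any distinct points $x,y\in\overline\gamma$, there is an open path $\tilde\gamma$ with endpoints $x,y$ such that*

(i) *for each $i\ge0$, $\tilde\gamma$ meets $\overline P_i$ only if $\gamma$ does, and*

(ii) *$\mathcal H^1(g(\tilde\gamma\cap X))=0$.*

The reduction of the modulus inequalities to this statement comes from [Nta20], as does the idea of taking shortcuts through peripheral disks. Here we use that only finitely many pieces of $\gamma$ remain after finitely many shortcuts. Lemma 2.3 then transfers an estimate from $g_n$ to $g$.

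*Proof.* **Step 1: The exceptional paths.** For $m\le n$, let $V_{m,n}=\mathbb C\setminus\bigcup_{i=0}^m\overline{P_i^n}$. The map $g_n$ is conformal on $V_{n,n}$. For $1\le i\le n$, let $B_i^n$ be a ball of radius $2\operatorname{diam}P_i^n$ centered in $P_i^n$. Define
$$h_{m,n}=|g_n'|\chi_{V_{n,n}}+\sum_{m<i\le n}\frac{\operatorname{diam}g_n(P_i^n)}{\operatorname{diam}P_i^n}\,\chi_{B_i^n}.$$
Both $P_i^n$ and $g_n(P_i^n)$ are $\kappa$-fat. With Lemma 2.1(b), this gives
$$\|h_{m,n}\|_2^2\le C|g_n(V_{m,n})|\qquad\text{and}\qquad|\{h_{m,n}>0\}|\le C|V_{m,n}| .$$
One of the sets $V_{m,n}$, $g_n(V_{m,n})$ is $G_m$, and the other lies in $R_n$. By Cauchy–Schwarz,
$$\|h_{m,n}\|_2\le C\qquad\text{and}\qquad\|h_{m,n}\|_1\le C|G_m|^{1/2}.$$

For each $m$, let $h_m\ge0$ be a Borel function that is a subsequential weak $L^2$ limit of $(h_{m,n})_n$. It obeys the same two bounds. Since $|G_m|\to0$, it follows that $h_m\to0$ weakly in $L^2$. Apply Lemma 2.2 for each fixed $m$, and then to the sequence $(h_m)$. We find that almost every path $\gamma$ is rectifiable and satisfies
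$$\liminf_{m\to\infty}\ \liminf_{n\to\infty}\int_\gamma h_{m,n}\,ds=0.\tag{6.1}$$
Fix such a path, and choose $a<b$ with $\{\overline\gamma(a),\overline\gamma(b)\}=\{x,y\}$.

**Step 2: The shortcuts.** Starting from $\mathcal I_{-1}=\{[a,b]\}$, we construct finite families $\mathcal I_0,\mathcal I_1,\dots$ of closed intervals, possibly degenerate. To form $\mathcal I_i$, examine each $[c,d]\in\mathcal I_{i-1}$.

- If $\gamma((c,d))$ misses $\overline P_i$, keep $[c,d]$.
- Otherwise let $s\le t$ be the infimum and supremum of $(c,d)\cap\gamma^{-1}(\overline P_i)$, and replace $[c,d]$ by $[c,s]$ and $[t,d]$. If $s<t$, call $(s,t)$ a *gap*. Define $\tilde\gamma$ on this gap to be an open path in $P_i$ from $\overline\gamma(s)$ to $\overline\gamma(t)$.

At points of $[a,b]$ that lie in no gap, put $\tilde\gamma=\overline\gamma$.

The gaps are disjoint, only finitely many arise at each stage, and $\operatorname{diam}P_i\to0$. So for each $\varepsilon>0$, all but finitely many gaps have images of diameter less than $\varepsilon$ under both $\gamma$ and $\tilde\gamma$. The successive modifications of $\overline\gamma$ therefore converge uniformly, and $\tilde\gamma$ is continuous on $[a,b]$.

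Restrict $\tilde\gamma$ to $(a,b)$. Then (i) holds by construction. Moreover, for every $m$,
$$\tilde\gamma\cap X\subset\bigcup_{I\in\mathcal I_m}\overline\gamma(I),\tag{6.2}$$
and $\gamma$ maps the interior of each $I\in\mathcal I_m$ into the complement of $\overline P_0\cup\dots\cup\overline P_m$.

**Step 3: The content estimate.** The maps $f_n$ are uniformly equicontinuous on $\overline\Omega$, and $\operatorname{diam}Q_i\to0$. Hence, for all large $m$,
$$4\operatorname{diam}P_i^n<\operatorname{diam}\gamma\qquad\text{whenever }m<i\le n .$$
Fix such an $m$. If $m<i\le n$ and $\gamma$ meets $\overline{P_i^n}$, then $\gamma$ also leaves $B_i^n$. So it has length at least $\operatorname{diam}P_i^n$ inside $B_i^n$.

Let $I_1,\dots,I_N$ be the non-degenerate members of $\mathcal I_m$, and let $\eta>0$. Choose a compact interval $I_k'$ in the interior of $I_k$ so that $g(\overline\gamma(I_k))$ lies in the $\eta$-neighborhood of $g(\gamma(I_k'))$. The compact set $K=\bigcup_k\gamma(I_k')$ misses $\overline P_0\cup\dots\cup\overline P_m$. Hence, for large $n$, we have $K\subset V_{m,n}$ and $|g_n-g|<\eta$ on $K$. For these $n$,
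$$\mathcal H^1_\infty(g_n(K))\le\int_\gamma|g_n'|\chi_{V_{n,n}}\,ds+\sum_{\substack{m<i\le n\\ \overline{P_i^n}\cap\gamma\ne\emptyset}}\operatorname{diam}g_n(P_i^n)\le\int_\gamma h_{m,n}\,ds .$$

The set $g_n(K)$ is a union of $N$ continua. By (6.2), its $2\eta$-neighborhood contains all but finitely many points of $g(\tilde\gamma\cap X)$. Lemma 2.3 gives
$$\mathcal H^1_\infty(g(\tilde\gamma\cap X))\le\liminf_{n\to\infty}\int_\gamma h_{m,n}\,ds+4N\eta .$$
Let $\eta\to0$ with $m$ fixed, and then apply (6.1). This proves (ii). ∎

*Proof of Theorem 1.1.* By Corollary 5.2, only part 3 remains. Let $(\lambda_i)$ be admissible for $\operatorname{mod}f(\Gamma)$. For almost every $\gamma\in\Gamma$, apply Proposition 6.1 with $g=f$, $x\in\overline\gamma\cap E$ and $y\in\overline\gamma\cap F$. We obtain $\tilde\gamma\in\Gamma$ with $\mathcal H^1(f(\tilde\gamma)\cap\mathcal R)=0$. By admissibility and (i),
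$$1\le\sum_{i:\,S_i\cap f(\tilde\gamma)\ne\emptyset}\lambda_i=\sum_{i:\,Q_i\cap\tilde\gamma\ne\emptyset}\lambda_i\le\sum_{i:\,\overline Q_i\cap\gamma\ne\emptyset}\lambda_i .$$
Thus $(\lambda_i)$ is admissible for $\overline{\operatorname{mod}}\,\Gamma$, which proves the first inequality. The family $f(\Gamma)$ consists of all paths joining $f(E)$ and $f(F)$, so the same argument with $g=f^{-1}$ proves the second. ∎

We close with two further properties of the map in [Nta20], which our map shares. They are not part of Theorem 1.1. They are used in [Nta20] to deduce a separate quasisymmetry theorem, which we do not reprove.

**Remark 6.2.** By (i), both inequalities also hold for the family of paths that join $E$ and $F$ and avoid a prescribed collection of closed peripheral disks.

**Remark 6.3.** The carpet $\mathcal R$ has area zero. The proof uses a division into large and small disks, as in [Nta20]. Put $\sigma_i=\operatorname{diam}S_i$ for $i\ge1$. Proposition 6.1 gives
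$$\operatorname{diam}f(\gamma)\le\sum_{i:\,\overline Q_i\cap\gamma\ne\emptyset}\sigma_i$$
for almost every path in $\Omega$, and hence for almost every circle in $\Omega$ with a given center.

Let $B=B(x,r)$ satisfy $3B\subset G_m$, and put $a_B^2=\sum_{Q_i\subset3B}\sigma_i^2$. By fatness, at most $C$ of the closed disks meeting $2B$ have diameter at least $r$. The others lie in $3B$. Their contribution to the sum for $\gamma=\partial B(x,t)$, averaged over $t\in(r,2r)$, is at most
$$r^{-1}\sum_{Q_i\subset3B}\sigma_i\operatorname{diam}Q_i\le Ca_B .$$

The Jordan region $f(B(x,t))$ has the same diameter as its boundary. Choosing $t$ suitably, we find that either $|f(B)|\le Ca_B^2$, or $f(B)$ lies in the $C\sigma_i$-neighborhood of $S_i$ for some $i>m$. Every compact subset of $G_m$ can be covered by such balls $B$, with the balls $3B$ of bounded overlap. Therefore
$$|\mathcal R|\le|f(G_m)|\le C\sum_{i>m}\sigma_i^2\to0\qquad\text{as }m\to\infty .$$
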